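\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\bfv{{\bf v}}
\def\bfw{{\bf w}}
\def\bfe{{\bf e}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf A Lagrangian construction of singular surfaces\\ in 3D pressureless flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study the Cauchy problem for a pressureless gas in three space dimensions. For analytic data with a nondegenerate first blowup point, Chen, El-Katri and Huang recently showed that the solution continues as a piecewise analytic flow, with mass concentrated on a surface. We give a short, self-contained proof of this theorem. The particles absorbed from the two sides of the surface are labeled by a single analytic map, which satisfies one first order equation expressing the conservation of momentum. We solve this equation by the implicit function theorem in a Banach algebra of power series, where its linearization is diagonal. No expansion of the multivalued free flow is needed, and no existence theorem for systems of Briot--Bouquet type. We also give a short proof of their theorem on generic blowup points.

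\section{Introduction}\label{s:1}

The density $\rho$ and the velocity $\bfv$ of a pressureless gas in $\R^3$ are governed by the Cauchy problem
\begin{equation}\label{SP}
\partial_t\rho+\dv(\rho\bfv)=0,\qquad
\partial_t(\rho\bfv)+\dv(\rho\bfv\otimes\bfv)=0,
\end{equation}
\begin{equation}\label{ic}
\rho(0,x)=\bar\rho(x),\qquad \bfv(0,x)=\bfw(x).
\end{equation}
Until it collides, the particle starting at $x$ travels along the line $\xi(t,x)\doteq x+t\bfw(x)$, and
\begin{equation}\label{free}
\bfv(t,\xi(t,x))=\bfw(x),\qquad
\rho(t,\xi(t,x))=\frac{\bar\rho(x)}{\det(I+tD\bfw(x))}.
\end{equation}
This description breaks down when the determinant vanishes. From then on particles stick together, and $\rho$ becomes a measure.

The model goes back to Zeldovich's work \cite{Z} on the distribution of matter in the universe. In one space dimension, global weak solutions were obtained by E, Rykov and Sinai \cite{ERS} and by Brenier and Grenier \cite{BG}, and a uniqueness theorem by Huang and Wang \cite{HW}. In several dimensions, Bressan and Nguyen \cite{BN} found initial data having no sticky solution, and others having two. Jump conditions for mass carried by a curve or a hypersurface were derived by Rykov \cite{R} and Shelkovich \cite{Sh}.

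The birth of such a concentration from smooth data is more delicate, because the concentrated mass starts from zero while the surrounding density is unbounded. Bressan, Chen and Huang \cite{BCH,BCH2} solved this problem in the plane. They work with analytic data, since the equations of a singular curve are not hyperbolic. Chen, El-Katri and Huang \cite{CEH} extended the analysis to three dimensions. A related problem, for spherically symmetric relativistic dust, is treated by Smith \cite{Sm}.

As in \cite{CEH}, let $\bar\rho$ and $\bfw$ be analytic on an open set $\D\subseteq\R^3$, and assume the following.
\begin{itemize}
\item[{\bf (A1)}] On $\D$ one has $\bar\rho>0$, and the eigenvalues of $D\bfw$ are real and satisfy $\lambda_1<\lambda_2<\lambda_3$.
\item[{\bf (A2)}] The function $\lambda_1$ has a negative minimum at a point $x_0\in\D$, and $D^2\lambda_1(x_0)$ is positive definite.
\end{itemize}
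The main theorem of \cite{CEH} (Theorem 5.1 there) states that the analytic solution blows up at $t_0\doteq-1/\lambda_1(x_0)$, and extends to an interval $[0,t_0+\delta_0]$ as a piecewise analytic solution containing a surface of positive mass. Our purpose is to give a simpler proof. The precise statement is Theorem~\ref{t:main} below.

The proof in \cite{CEH}, which follows \cite{BCH2}, takes the position and the density of the surface as unknowns. It first expands the branches of the inverse of $\xi(t,\cdot)$ near a cusp, together with the unbounded densities which they carry. The equations of the surface are then turned into a singular system for seven functions. Their boundary values and a $7\times7$ linearization are computed, and Li's theorem on systems of Briot--Bouquet type \cite{Li} is applied.

We take as unknown the \emph{initial positions of the absorbed particles}. A surface particle $\zeta$, born at time $\tau(\zeta)$, is hit at time $\tau(\zeta)+s^2$ by one free particle from each side. We write their initial positions as $X(s,\zeta)$ and $X(-s,\zeta)$, and look for a single map $X$ which is analytic across $s=0$. The map $\xi(t,\cdot)$ then never has to be inverted near the cusp. The absorbed mass is an integral of the bounded function $\bar\rho(X)\det DX$, and the two sides meet at the same point by parity. After a dilation, the equation for $X$ is a regular perturbation of a model whose linearization is diagonal on monomials.

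Several ingredients come from earlier work. Rykov \cite[Theorem 2.1]{R} expressed the mass and momentum of a planar front, issuing from a jump in the data, as integrals over the initial positions on its two sides. Our formulas \eqref{int} are of this kind. In one dimension, such integrals are combined with a parity argument in \cite[Section 3]{BCH2}. That a flow gives a weak solution when each cluster moves with the mean initial velocity of its members is a familiar principle; see \cite{De,H}. The coordinates of Section~\ref{ss:41} are those of \cite{CEH}. Banach algebras of power series were used for Cauchy--Kovalevskaya type problems by Wagschal \cite{W}, and for Fuchsian equations by Pong\'erard \cite{P}. Deriving local existence from the implicit function theorem by a dilation is an idea of Robbin \cite{Ro}. What we add is the single equation \eqref{X} for both sides of a newborn surface, and its reduction to a form where these elementary tools suffice.

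The plan of the paper is the following. Section~\ref{s:2} gives a short proof of the genericity theorem of \cite{CEH}, which motivates (A2); it is not used afterwards. Section~\ref{s:3} introduces the equation for $X$, and Section~\ref{s:4} solves it. In Section~\ref{s:5} we check that the surface and the free flow fit together into a weak solution.

\section{Generic blowup points}\label{s:2}

Let $\C^3_0$ be the Banach space of vector fields on $\R^3$ with bounded continuous derivatives of orders $0,\dots,3$, such that $D\bfw(x)\to0$ as $|x|\to\infty$. Fix $T>0$ and set
$$M(t,x)\doteq I+tD\bfw(x),\qquad \psi\doteq\det M.$$
The blowup times at $x$ are the zeros of $\psi(\cdot,x)$. A zero $(\bar t,\bar x)$ of $\psi$ is a \emph{local minimum of the blowup time} if some neighborhood of it contains no zero with $t<\bar t$.

We use three standard facts about a semialgebraic set \cite{BCR}. It is a finite union of smooth manifolds. Its closure is semialgebraic and has the same dimension. Its dimension is at most that of its image under a coordinate projection, plus the largest dimension of a fiber.

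\begin{theorem}[{\cite[Theorem 2.1]{CEH}}]\label{t:gen}
For all $\bfw$ in an open dense set $\G\subset\C^3_0$, the blowup time has finitely many local minima in $[0,T]\times\R^3$. At each of them $\rank M=2$, and the zero set of $\psi$ is locally a graph $t=\tau(x)$ with $D^2\tau(\bar x)$ positive definite.
\end{theorem}

\begin{proof}
{\bf 1.} The quantities $M,\psi_t,\nabla_x\psi,D^2_x\psi$ are polynomials in $t$ and in the jet $j=j_\bfw(x)\doteq(D\bfw,D^2\bfw,D^3\bfw)(x)$, which ranges over a vector space $\R^N$. Let $\B$ be the semialgebraic set of all $(t,j)$ with $t>0$ for which one of the following holds:
\begin{itemize}
\item[(a)] $M=0$;
\item[(b)] $\rank M=1$ and $\det D_x^2\psi=0$;
\item[(c)] $\rank M=2$, $\nabla_x\psi=0$ and $\det D_x^2\psi=0$;
\item[(d)] $\rank M=2$, $\nabla_x\psi=0$ and $\psi_t=0$.
\end{itemize}
We claim that $\B$ has codimension at least $5$. Matrices of rank $0,1,2$ have codimension $9,4,1$, respectively, which settles (a). For fixed $t$ and $M$, the second and third derivatives of $\xi(t,\cdot)$ are arbitrary, and $\psi=\det D_x\xi$. By independent linear changes of coordinates in the source and the target, we may take $M=\diag(0,0,1)$ or $M=\diag(0,1,1)$.

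In the first case, the map $\xi=(\frac12x_1^2+x_2x_3,\ \frac12x_2^2+x_1x_3,\ x_3)$ gives $\psi=x_1x_2-x_3^2$. So $\det D_x^2\psi$ is a nonzero polynomial in the higher derivatives, and (b) has codimension at least $4+1$. In the second case, $\nabla_x\psi=\nabla\partial_1\xi_1$ vanishes on a linear subspace of codimension $3$. The map $\xi=(x_1|x|^2,x_2,x_3)$ shows that $\det D_x^2\psi$ is not identically zero on this subspace, so (c) has codimension at least $1+3+1$. Finally, $\psi=\psi_t=0$ means that $-1/t$ is a multiple eigenvalue of $D\bfw$. This confines $D\bfw$ to a hypersurface and then $t$ to a finite set, so (d) has codimension at least $2+3$.

{\bf 2.} Let $\G$ consist of all $\bfw$ such that $(t,j_\bfw(x))\notin\overline\B$ for $(t,x)\in[0,T]\times\R^3$. On $\overline\B$ we have $\psi=0$. Hence, for all fields close to a given $\bfw\in\C_0^3$, only the points of a fixed ball $|x|\le R$ matter. By compactness, $\G$ is open.

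To prove density, we may assume that $\bfw$ is smooth near this ball. Consider $\bfw+\chi P$, where the cutoff $\chi$ equals $1$ near the ball and $P$ is a small polynomial field of degree at most $3$, with $P(0)=0$. For each $x$, the map $P\mapsto j_P(x)$ is an isomorphism onto $\R^N$. If $\bfw+\chi P\notin\G$, then $j_P(x)=j-j_\bfw(x)$ for some $(t,j)\in\overline\B$ and $|x|\le R$. These $P$ lie in the smooth image of finitely many manifolds of dimension at most $(N+1-5)+3<N$. They thus form a null set.

{\bf 3.} Let $\bfw\in\G$, and let $Z\subset[0,T]\times\R^3$ be the compact set where $\psi=0$, $\nabla_x\psi=0$ and $D^2_x\psi$ is semidefinite. Near a local minimum $(\bar t,\bar x)$, the function $\psi$ has constant sign for $t<\bar t$. Hence $\psi(\bar t,\cdot)$ has a local extremum at $\bar x$, and $(\bar t,\bar x)\in Z$.

Suppose that $\rank M=1$ at a point of $Z$. As (b) is excluded, $D_x^2\psi$ is definite there. But for $M=\diag(0,0,1)$, the quadratic part of $\psi(t,x+h)$ is the determinant of a $2\times2$ matrix depending linearly on $h\in\R^3$. The first row of this matrix vanishes for some $h\ne0$, a contradiction.

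As (a), (c) and (d) are excluded too, on $Z$ we have $\rank M=2$ and $\psi_t\det D_x^2\psi\neq0$. This product is the Jacobian determinant of $(\psi,\nabla_x\psi)$, so $Z$ is discrete, hence finite. At a local minimum, the matrix $D^2\tau=-D^2_x\psi/\psi_t$ is invertible and nonnegative, hence positive definite.
\end{proof}

\section{Evolution of a singular surface in Lagrangian form}\label{s:3}

Label the particles of the surface by $\zeta\in\R^2$, and let $\tau(\zeta)$ and $X(s,\zeta)$ have the meaning explained in the Introduction. In the variables $(s,\zeta)$, the initial mass has density
\begin{equation}\label{m}
m\doteq\bar\rho(X)\det DX .
\end{equation}
At time $\tau(\zeta)+s^2$, the particle $\zeta$ is made of the gas initially on the arc from $X(-s,\zeta)$ to $X(s,\zeta)$. By conservation of momentum, its velocity should be
\begin{equation}\label{V}
V\doteq\frac{\la m\,\bfw(X)\ra}{\la m\ra},\qquad\text{where}\quad
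\la f\ra(s,\zeta)\doteq\frac12\int_{-1}^1f(\vartheta s,\zeta)\,d\vartheta .
\end{equation}
Its position is $\xi(\tau+s^2,X)$. We therefore require that $\partial_s\big[\xi(\tau+s^2,X)\big]=2sV$, that is,
\begin{equation}\label{X}
\big(I+tD\bfw(X)\big)X_s=2s\big(V-\bfw(X)\big),\qquad t=\tau(\zeta)+s^2 .
\end{equation}
This is the only equation that we have to solve.

\begin{lemma}\label{l:surf}
Let $\tau$ and $X$ be analytic near the origin and satisfy \eqref{X}, with $m>0$. Then there are functions $y(t,\zeta)$ and $\hat\eta(t,\zeta)>0$, analytic near $(\tau(0),0)$, with the following property. Setting $\eta\doteq\sqrt{t-\tau(\zeta)}\,\hat\eta$, for $t=\tau(\zeta)+s^2$ and $s\geq0$ one has
\begin{equation}\label{meet}
y(t,\zeta)=\xi(t,X(s,\zeta))=\xi(t,X(-s,\zeta)),
\end{equation}
\begin{equation}\label{int}
\eta=\int_{-s}^s m\,ds',\qquad \eta\,y_t=\int_{-s}^s m\,\bfw(X)\,ds'.
\end{equation}
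\end{lemma}

\begin{proof}
Every average $\la f\ra$ is even in $s$. Hence $2sV$ is odd, and its primitive $\xi(\tau+s^2,X)$ is even. An analytic function which is even in $s$ is an analytic function of $(s^2,\zeta)$, and so of $(t,\zeta)$. We can thus define $y\doteq\xi(\tau+s^2,X)$ and $\hat\eta\doteq2\la m\ra$. Then $y_t=V$, and \eqref{int} follows from \eqref{V}.
\end{proof}

\section{Structure of the absorbed region near the blowup point}\label{s:4}

The system \eqref{SP} is invariant under Galilean transformations, invertible affine maps of space, and dilations of time. Under (A1)--(A2) we can therefore assume that
\begin{equation}\label{norm}
x_0=0,\quad \bfw(0)=0,\quad t_0=1,\quad I+D\bfw(0)=\diag(0,\Lambda),\quad \partial_{x_1}^2\lambda_1(0)=6,
\end{equation}
where $\Lambda$ is a diagonal $2\times2$ matrix with positive diagonal entries. The last condition is arranged by rescaling $x_1$. This section is devoted to the proof of the following result.

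\begin{theorem}\label{t:X}
Assume {\rm(A1)--(A2)} and \eqref{norm}. Then \eqref{X} has a solution $\tau,X$, analytic near the origin, such that
\begin{itemize}
\item[\rm(i)] $\tau$ has a nondegenerate minimum $\tau(0)=1$;
\item[\rm(ii)] $X(0,0)=0$, $X_s(0,0)=\bfe_1$ and $m>0$;
\item[\rm(iii)] $1+(\tau+s^2)\lambda_1(X)=s^2E$, where $E$ is analytic and positive.
\end{itemize}
\end{theorem}

\subsection{Rewriting the equation}\label{ss:41}

The simple eigenvalue $\lambda_1$ is analytic near $0$, and has an analytic eigenvector field $r$ with $r(0)=\bfe_1$. The function $\nabla\lambda_1\cdot r$ vanishes at the origin, where its $x_1$-derivative is $6$. Its zero set is thus locally an analytic graph $\Gamma^*=\{(h(\beta),\beta);\ \beta\in\R^2\}$. Define $\Phi(\sigma,\beta)$ by
$$\Phi_\sigma=r(\Phi),\qquad\Phi(0,\beta)=(h(\beta),\beta).$$
This map is analytic and $\det D\Phi(0)=1$, so $(\sigma,\beta)$ are local coordinates. In these coordinates,
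\begin{equation}\label{coord}
\partial_\sigma\bfw=\lambda_1r,\qquad \partial_\sigma\lambda_1(0,\beta)=0,\qquad \partial^2_\sigma\lambda_1(0,0)=6 .
\end{equation}
We choose $\tau(\zeta)\doteq-1/\lambda_1(\Phi(0,\zeta))$, which satisfies (i) by (A2). Writing $z=(s,\zeta)$, we look for $X$ in the form
\begin{equation}\label{ans}
X=\Phi(sp,\ \zeta+s^3q),
\end{equation}
where $u(z)=(p,q)\in\R\times\R^2$ is close to the constant $u_0\doteq(1,0)$.

For the moment, regard $z$ and $u$ as independent variables, and let $t=\tau(\zeta)+s^2$. By \eqref{coord} and Taylor's formula in $s$, there are functions $E,W$, analytic near $(0,u_0)$, such that
\begin{equation}\label{EW}
\begin{aligned}
1+t\lambda_1(X)&=s^2E(z,u),&\qquad E(0,u)&=3p^2-1,\\
\bfw(X)-\bfw(\Phi(0,\zeta))&=sW(z,u),& W(0,u)&=-p\,\bfe_1 .
\end{aligned}
\end{equation}
Now let $u$ depend on $z$. Then $X_s=(p+sp_s)\,r+s^2\,\Phi_\beta\,(3q+sq_s)$, and $(I+tD\bfw)r=s^2E\,r$. After division by $s^2$, equation \eqref{X} becomes
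\begin{equation}\label{eq}
G-2\,\frac{s^{-1}\la s\,mW\ra}{\la m\ra}=0,
\end{equation}
where
\begin{align}
G&\doteq E\,(p+sp_s)\,r+(I+tD\bfw)\,\Phi_\beta\,(3q+sq_s)+2W,\label{G}\\[1mm]
m&=\bar\rho\,\det D\Phi\cdot\det\begin{pmatrix}p+sp_s& sp_\zeta\\ s^2\,(3q+sq_s)\ &\ I+s^2\,(sq_\zeta)\end{pmatrix}.\label{m2}
\end{align}
Here $r,D\bfw,\bar\rho$ are evaluated at $X$, and $D\Phi$ at $(sp,\zeta+s^3q)$. Every derivative of $u$ comes with a factor $s$. Thus $G$, $m$ and $W$ are analytic functions of the three arguments $(z,u,sDu)$ near $(0,u_0,0)$. The two factors $s^2$ in \eqref{m2} are counted as part of the dependence on $z$. If the first argument is set to zero and the other two are kept, we obtain
\begin{equation}\label{frozen}
G=\Big((3p^2-1)(sp)_s-2p,\ \ \Lambda(3q+sq_s)\Big),\qquad m=\bar\rho(0)\,(sp)_s,\qquad W=-p\,\bfe_1 .
\end{equation}

\subsection{Constructing $X$}

Let $\A$ be the Banach space of real power series in $z$ with
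$$\|f\|\doteq\sum_{n\geq0}\frac{|f|_n}{n!}<\infty,\qquad |f|_n\doteq\max_{|\alpha|=n}|D^\alpha f(0)| .$$
This is a one-point version of the norm used for the initial data in \cite[(5.3)]{CEH}. By the \emph{multiplier} $c_k$ we mean the operator which multiplies each monomial $s^k\zeta^\gamma$ by $c_k$. For example, $u\mapsto(su)_s$ is the multiplier $k+1$. Let $\A_1$ be the Banach space of all series $u$ with $(su)_s\in\A$, normed by $\|(su)_s\|$.

\begin{lemma}\label{l:alg}
{\rm(i)} $\A$ is a Banach algebra. Every $f\in\A$ converges for $|s|+|\zeta_1|+|\zeta_2|\le1$, and $|f(z)|\le\|f\|$ there.

{\rm(ii)} Bounded multipliers act boundedly on $\A$. In particular, so do $f\mapsto\la f\ra$ and $f\mapsto s^{-1}\la sf\ra$.

{\rm(iii)} The maps sending $u$ to $u$, $su_s$ and $su_{\zeta_i}$ are bounded from $\A_1$ to $\A$.
\end{lemma}

\begin{proof}
Leibniz' rule gives $|fg|_n\le\sum_j\binom nj|f|_j|g|_{n-j}$, hence $\|fg\|\le\|f\|\,\|g\|$. The pointwise bound follows from the multinomial formula.

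The first claim in (ii) is clear from the definition of the norm. The two averages are the multipliers $\frac12\int_{-1}^1\vartheta^kd\vartheta$ and $\frac12\int_{-1}^1\vartheta^{k+1}d\vartheta$.

For (iii), let $f=(su)_s$. Then $u$ and $su_s$ are obtained from $f$ by the multipliers $\frac1{k+1}$ and $\frac k{k+1}$. Moreover, $su_{\zeta_i}=\int_0^sf_{\zeta_i}\,ds'$. Each derivative of this series at the origin is either zero or a derivative of $f$ of the same order. Hence $\|su_{\zeta_i}\|\le\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:X}]
{\bf 1.} Let $\F(\ve,u)$ be the left hand side of \eqref{eq}, with $G,m,W$ evaluated at $(\ve z,u,sDu)$. The operators $sD$, $\la\cdot\ra$ and $s^{-1}\la s\,\cdot\ra$ commute with dilations of $z$. Hence, if $\F(\ve,u^\ve)=0$ for some $\ve>0$, then $u(z)=u^\ve(z/\ve)$ solves \eqref{eq} near the origin.

The map $\F:\R\times\A_1^3\to\A^3$ is well defined and smooth near $(0,u_0)$. Indeed, by Lemma~\ref{l:alg} the map $(\ve,u)\mapsto(\ve z,u,sDu)$ is linear and bounded, and so are the two averages. An analytic function acts smoothly, through its Taylor series, on elements of a Banach algebra which are close to a constant in its domain. This applies to $G,m,W$. It also applies to the reciprocal of $\la m\ra$, because $\la m\ra$ is close to the constant $\bar\rho(0)>0$.

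{\bf 2.} Write $\check p(s,\zeta)\doteq p(-s,\zeta)$. By the fundamental theorem of calculus,
$$\la(sp)_s\ra=\frac{p+\check p}2,\qquad s^{-1}\la sp\,(sp)_s\ra=\frac{p^2-\check p^{\,2}}4 .$$
Inserting \eqref{frozen} in \eqref{eq}, we thus find
\begin{equation}\label{model}
\F(0,u)=\Big((3p^2-1)(sp)_s-p-\check p,\ \ \Lambda(3q+sq_s)\Big).
\end{equation}
In particular, $\F(0,u_0)=0$. The differential $D_u\F(0,u_0)$ acts on $p$ and on $q$ separately, by the multipliers
$$2k+7-(-1)^k\qquad\text{and}\qquad(k+3)\Lambda .$$
Divided by $k+1$, these are bounded above and below by positive constants. So $D_u\F(0,u_0)$ is an isomorphism from $\A_1^3$ onto $\A^3$. For small $\ve>0$, the implicit function theorem yields a zero $u^\ve$ of $\F(\ve,\cdot)$, close to $u_0$. This gives an analytic solution $u$ of \eqref{eq}, and by \eqref{ans} an analytic solution $X$ of \eqref{X}.

{\bf 3.} At the point $z=0$, equation \eqref{eq} reads $3p(p^2-1)=0$, $\Lambda q=0$. As $u(0)$ is close to $u_0$, it equals $u_0$. Therefore $X_s=\bfe_1$, $m=\bar\rho(0)$ and $E=2$ at the origin, which proves (ii) and (iii).
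\end{proof}

\begin{remark}
The analytic solution of \eqref{eq} with $u(0)=u_0$ is unique. Indeed, for any such $u$, Cauchy's estimates show that $u(\ve\,\cdot)\to u_0$ in $\A_1^3$ as $\ve\to0$. Hence $u(\ve\,\cdot)=u^\ve$ for small $\ve$.
\end{remark}

\section{Construction of the solution beyond blowup}\label{s:5}

The assumptions (A1)--(A2) do not control collisions among particles starting far from $x_0$. As in \cite{CEH}, the construction is therefore local. Given an open neighborhood $\Omega$ of the origin in $\R^3$, consider the tube
$$Q\doteq\big\{(t,x);\ \ 0\le t\le t_0+\delta_0,\ \ x-\xi(t,x_0)\in\Omega\big\}.$$
A \emph{weak solution} of \eqref{SP}--\eqref{ic} on $Q$ consists of a weakly continuous family of nonnegative measures $\rho(t)$ and a locally bounded Borel field $\bfv$, such that
\begin{equation}\label{weak}
\int_0^{t_0+\delta_0}\!\!\int(\phi_t+\bfv\cdot\nabla\phi)\binom1\bfv\,d\rho(t)\,dt
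=-\int\phi(0,x)\binom1{\bfw}\bar\rho\,dx
\end{equation}
for every $\phi\in\C^1$ which has compact support in $Q$ and vanishes at $t=t_0+\delta_0$.

\begin{theorem}[{cf.\ \cite[Theorem 5.1]{CEH}}]\label{t:main}
Let $\bar\rho,\bfw$ be analytic and satisfy {\rm(A1)--(A2)}. Then, for some $\Omega$ and some $\delta_0>0$, the problem \eqref{SP}--\eqref{ic} has a weak solution on $Q$ with the following properties.
\begin{itemize}
\item[\rm(i)] For $t<t_0$ it is analytic, and $|D\bfv(t,\xi(t,x_0))|\to\infty$ as $t\uparrow t_0$.
\item[\rm(ii)] For $t_0<t\le t_0+\delta_0$, a positive mass is concentrated on a compact, embedded analytic surface with boundary,
$$\Gamma^t=\{y(t,\zeta);\ \tau(\zeta)\le t\},$$
which grows out of the point $\Gamma^{t_0}=\{\xi(t_0,x_0)\}$. On $\Gamma^t$ the velocity is $y_t$ and the mass element is $\eta\,d\zeta$. The functions $\tau$, $y$ and $\eta/\sqrt{t-\tau}$ are analytic, and the last one is positive.
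\item[\rm(iii)] Outside the sets $\Gamma^t$, $t\geq t_0$, the solution is analytic in $(t,x)$ and is given by \eqref{free}.
\end{itemize}
Assume in addition that $\bar\rho\geq0$ and $\bfw\in\C^3_0$ are analytic on all of $\R^3$, and that $(t_0,x_0)$ is the only zero of $\det(I+tD\bfw(x))$ with $0\le t\le t_0$. Then one can take $\Omega=\R^3$.
\end{theorem}

\begin{proof}
{\bf 1.} We adopt the normalization \eqref{norm}, and take $\tau,X$ from Theorem~\ref{t:X} and $y,\eta$ from Lemma~\ref{l:surf}. Differentiating \eqref{meet} along $s=0$ gives $y_\zeta(1,0)=(I+D\bfw(0))X_\zeta(0,0)$. This matrix has rank $2$, because $DX(0,0)$ is invertible and the kernel of $I+D\bfw(0)$ is spanned by $X_s(0,0)$. We restrict $(s,\zeta)$ to a small ball about the origin. Then $X$ is a diffeomorphism, $\tau(\zeta)\geq1+c|\zeta|^2$ for some $c>0$, and $y(t,\cdot)$ is an embedding for $t$ close to $1$.

For $0\le t\le1+\delta_0$, the set of absorbed particles is
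$$K^t\doteq\{X(s,\zeta);\ \tau(\zeta)+s^2\le t\}.$$
It is empty for $t<1$, as is $\Gamma^t$. If $\delta_0$ is small, it is compact and lies in an arbitrarily small neighborhood of the origin. We call $x$ \emph{free} at time $t$ if $x\notin K^t$, and define the flow
$$Y(t,x)\doteq\begin{cases}\xi(t,x)&\text{if }x\notin K^t,\\ y(t,\zeta)&\text{if }x=X(s,\zeta)\in K^t.\end{cases}$$
By \eqref{meet}, $Y$ is continuous. Clearly $Y(t,K^t)=\Gamma^t$.

Let $B$ be a small open ball about the origin, contained in the range of $X$, on which $\lambda_1<0$ and $1+t\lambda_2>0$ for $0\le t\le1+\delta_0$. If $x=X(s,\zeta)\in B$ is free, then $t<\tau+s^2$, so $1+t\lambda_1(x)>s^2E\geq0$. Hence
\begin{equation}\label{pos}
\det(I+tD\bfw(x))>0\qquad\text{for all }x\in B\setminus K^t .
\end{equation}

{\bf 2.} We claim that $\xi(t,x)\ne0$ for $0\le t\le1$ and all small $x\neq0$. In the coordinates of Section~\ref{ss:41},
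$$\xi(t,\Phi(\sigma,\beta))=\xi\big(t,(h(\beta),\beta)\big)+\int_0^\sigma(1+t\lambda_1)\,r\,d\sigma' .$$
By \eqref{norm}, the first term is $O(|\beta|)$, and its last two components have norm at least $c'|\beta|$ for some $c'>0$, uniformly in $t$. It therefore lies in a fixed cone $\{|(x_2,x_3)|\geq\kappa|x_1|\}$ with $\kappa>0$, and vanishes only for $\beta=0$. In the integral, $r$ is close to $\bfe_1$, and $1+t\lambda_1>0$ except at $(t,x)=(1,0)$. For $\sigma\ne0$ the integral thus lies outside the cone. Since the cone is symmetric about the origin, the claim follows.

Choosing first $B$, then an open ball $\Omega$ about the origin, and finally $\delta_0$ small enough, we obtain
\begin{equation}\label{bdry}
\xi(t,\partial B)\cap\Omega=\emptyset,\qquad K^t\subset B,\qquad\Gamma^t\subset\Omega\subset B\qquad\text{for }0\le t\le1+\delta_0 .
\end{equation}

{\bf 3.} Next, we show that free particles do not collide in $\Omega$. On $\partial B$, the map $Y(t,\cdot)$ equals $\xi(t,\cdot)$. By \eqref{bdry}, this is homotopic to the identity through maps avoiding $\Omega$. So $Y(t,\cdot)$ has Brouwer degree $1$ on $B$ over each point of $\Omega$. A point of $\Omega\setminus\Gamma^t$ has only free preimages, and by \eqref{pos} each of them contributes $+1$ to the degree. Therefore
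\begin{equation}\label{one}
\text{every point of $\Omega\setminus\Gamma^t$ has exactly one preimage in $B$.}
\end{equation}

Suppose that a free point $x\in B$ is mapped to a point $y(t,\zeta)\in\Gamma^t$. Take a compact neighborhood $N\subset B\setminus K^t$ of $x$. By \eqref{pos}, its image is a neighborhood of $y(t,\zeta)$. For $s$ slightly larger than $\sqrt{t-\tau(\zeta)}$, the point $X(s,\zeta)$ is free, lies outside $N$, and is mapped close to $y(t,\zeta)$. By \eqref{pos} again, all points of some nonempty open subset of $\Omega$ then have two preimages. This contradicts \eqref{one}, since $\Gamma^t$ has empty interior.

Hence the preimage in $B$ of a point of $\Omega$ is either one free particle, or one arc $\{X(s,\zeta);\ s^2\le t-\tau(\zeta)\}$.

{\bf 4.} We can now define $\bfv$ on $Q$ without ambiguity: it equals $\bfw(x)$ at the position of a free particle $x\in B$, and $y_t(t,\zeta)$ at the point $y(t,\zeta)\in\Gamma^t$. Let $\rho(t)$ be the push-forward of $\bar\rho\,dx|_B$ by $Y(t,\cdot)$, restricted to $\Omega$. Then $\bfv\rho(t)$ is the push-forward of $\bfw\bar\rho\,dx|_B$. This is clear for the free particles. For the absorbed ones it follows from \eqref{int}, by the change of variables $x=X(s,\zeta)$.

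Each trajectory $Y(\cdot,x)$ is Lipschitz continuous. While in $\Omega$ it satisfies $Y_t=\bfv(t,Y)$, except at its time of absorption. The left hand side of \eqref{weak} is therefore
$$\int_B\binom1{\bfw}\bar\rho\int_0^{1+\delta_0}\frac d{dt}\,\phi(t,Y(t,x))\,dt\,dx
=-\int_B\phi(0,x)\binom1{\bfw}\bar\rho\,dx ,$$
and we have a weak solution.

Property (ii) follows from Lemma~\ref{l:surf} and step 1. Property (iii) follows from \eqref{pos}, \eqref{one} and the analytic inverse function theorem. For $t<1$, the matrix $D\bfv(t,0)=D\bfw(0)(I+tD\bfw(0))^{-1}$ has the eigenvalue $-1/(1-t)$, which gives (i).

{\bf 5.} Under the additional assumptions, $\det(I+tD\bfw)$ is uniformly positive on $[0,1]\times(\R^3\setminus B)$, because $D\bfw$ vanishes at infinity. For small $\delta_0$, the inequality in \eqref{pos} thus holds for all $x\notin K^t$. Since $\bfw$ is bounded, \eqref{bdry} holds for an arbitrarily large ball $\Omega$, with the same $\delta_0$, provided that $B$ is replaced by a large enough ball. Steps 3 and 4 then give a solution on all of $\R^3$.
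\end{proof}

\begin{remark}
The surface satisfies the differential equations used in \cite{CEH}. For $s=\sqrt{t-\tau(\zeta)}>0$, let $\rho^\pm,\bfv^\pm$ be the values \eqref{free} carried by the particles $X(\pm s,\zeta)$. Differentiating \eqref{meet} with respect to $(t,\zeta)$ and taking determinants, we get
$$\rho^\pm\,(y_t-\bfv^\pm)\cdot(y_{\zeta_1}\times y_{\zeta_2})=\pm\frac{m(\pm s,\zeta)}{2s}.$$
In particular, gas enters the surface from both sides. With this identity, the time derivatives of \eqref{int} become the balance laws \cite[(5.1)]{CEH}. At $s=0$ we have $X\in\Gamma^*$, $\eta=0$ and $y_t=\bfw(X)$, which are the boundary conditions \cite[(5.2)]{CEH}.

Moreover, by Theorem~\ref{t:X}(iii), both $\bfv^\pm$ and $(t-\tau)\rho^\pm$ are analytic functions of $(\pm s,\zeta)$. Along the surface, the square root expansions of \cite[Section 4]{CEH} are thus a consequence of the construction.
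\end{remark}

\begin{remark}
The dimension plays no role in the proof of Theorem~\ref{t:main}. Taking $\zeta,\beta,q\in\R^{n-1}$, the same argument applies in $\R^n$ for every $n\geq2$, including the planar setting of \cite{BCH2}.
\end{remark}

\end{document}
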